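\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sech}{sech}

\title{Exact replica symmetric region and reentrance down to zero temperature for the spin glass with P-wise interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine where the replica symmetric solution of the Ising P-spin glass with ferromagnetic bias is exact, for every $P\ge3$ and with no assumption on the order parameters. It is exact everywhere above the Nishimori line and everywhere above the spin glass critical temperature. Below that temperature, it is exact if and only if the de Almeida--Thouless condition holds on the large-overlap branch. We also prove that the ferromagnetic boundary lies strictly beyond the triple point at every lower temperature, zero included. As a consequence, maximum likelihood does not reach the recovery threshold of the spiked tensor with Rademacher prior. No step is computer-assisted.
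\end{abstract}

\section*{Introduction}

Spin glasses with $P$-body couplings of positive mean serve as models of glasses, of error-correcting codes and of tensor estimation. Their phase diagram was drawn with the replica method in \cite{Gardner,NW,GNS}. Albanese and Alessandrelli \cite{AA} obtained the replica symmetric (RS) and one-step (1RSB) expressions of the quenched pressure by interpolation and by transport equations. Their derivation assumes that the order parameters concentrate, so it does not tell at which temperatures and biases the expressions are true.

For $P\ge3$, the answer is known along two lines. At zero bias, Zhou \cite{Zhou1,Zhou2} established Gardner's sequence of RS, 1RSB and full RSB phases. On the Nishimori line, the RS formula is exact \cite{KM,LMLKZ,BM}, and W.-K.~Chen \cite{Chen19} identified the point where order appears. Gauge symmetry \cite{N81} then excludes order at all smaller biases. Elsewhere one has a variational formula in terms of the model in an external field \cite{Chen14,CI}.

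In a field, Jagannath and Tobasco \cite{JT} showed that the de Almeida--Thouless (AT) condition \cite{AT} implies replica symmetry for fields bounded away from zero and outside a compact set of parameters. Lopatto \cite{Lop1} proved that it is the exact criterion for $P=2$. It is not exact for general mixtures \cite{MS}.

A related question is the shape of the ferromagnetic boundary below the triple point. Nishimori first argued that such boundaries are vertical \cite{N86}, and recently predicted that for $P\ge3$ this one is reentrant \cite{N26}. Pei \cite{Pei} proved reentrance near the triple point for every $P\ge3$, and certified one colder point for each of $P=3,4$. Both proofs are computer-assisted, and neither reaches zero temperature.

We prove three results for all $P\ge3$. Here $\beta$ is the inverse temperature and $\lambda$ is the bias. They are normalized so that the Nishimori line is $\lambda=\beta$ and the triple point is $\lambda=\beta=\beta_c$.
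\begin{itemize}
\item The RS formula of \cite{AA} is exact in the whole region $\beta\le\max(\beta_c,\lambda)$, with an explicit rule for choosing among the solutions of the self-consistency equations (Theorem~\ref{thm:RS}). This gives the exact paramagnet--ferromagnet boundary.
\item For $\beta>\beta_c$ and any field, replica symmetry is equivalent to the AT condition on the large-overlap branch (Theorem~\ref{thm:AT}). Together with Theorem~\ref{thm:RS}, this decides replica symmetry for every equilibrium state of the model.
\item At every $\beta\in(\beta_c,\infty]$, the unmagnetized phase extends to biases strictly larger than $\beta_c$ (Theorem~\ref{thm:re}).
\end{itemize}

Section~\ref{sec:model} introduces the model and proves the first two theorems. The main point is that a magnetized solution which beats the paramagnet, and whose field exceeds its noise variance, is automatically stable. Section~\ref{sec:boundary} proves the third theorem by deforming the law of the couplings in a way that the pressure cannot detect. Section~\ref{sec:end} lists what remains open, and two appendices contain the postponed proofs.

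\section{P-spin glass model}\label{sec:model}

\subsection{Generalities}

Throughout, $P\ge3$ is an integer, $\gamma=1/(P-1)\le1/2$, and $z$ is a standard Gaussian variable.

\begin{definition}
For $\sigma\in\{-1,1\}^N$ and i.i.d.\ standard Gaussians $z_{i_1\dots i_P}$, let
\[
H_N(\sigma)=N^{-\frac{P-1}2}\sum_{i_1,\dots,i_P}z_{i_1\dots i_P}\sigma_{i_1}\cdots\sigma_{i_P},
\qquad m=m(\sigma)=\frac1N\sum_i\sigma_i .
\]
For $\beta>0$ and $\lambda\ge0$, the quenched pressure is
\[
\A(\beta,\lambda)=\lim_{N\to\infty}\frac1N\E\ln\sum_\sigma e^{\beta(H_N(\sigma)+\lambda Nm^P)} .
\]
We write $\omega$ for the Boltzmann average, $\langle\cdot\rangle=\E\,\omega(\cdot)$, and $\A_0=\ln2+\beta^2/2$. This is the P-spin model of \cite{AA}, with $\beta=\beta'J/\sqrt2$ and $\lambda=J_0/(\sqrt2J)$ in terms of their parameters.
\end{definition}

\begin{definition}
For $h,t\ge0$ and $X=h+\sqrt t\,z$, let
\[
M(h,t)=\E\tanh X,\quad Q(h,t)=\E\tanh^2X,\quad S(h,t)=\E\sech^4X,\quad \nu(t)=Q(t,t).
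\]
Given $\bar m,\bar q\in[0,1]$, put $h=P\beta\lambda\bar m^{P-1}$ and $t=P\beta^2\bar q^{P-1}$. The RS pressure and the self-consistency equations are
\begin{gather}
\A_{RS}(\bar m,\bar q)=\ln2+\E\ln\cosh X-(P-1)\beta\lambda\bar m^P
+\frac{\beta^2}2\bigl(1-P\bar q^{P-1}+(P-1)\bar q^P\bigr),\notag\\
\bar m=M(h,t),\qquad \bar q=Q(h,t).\label{eq:SC}
\end{gather}
The AT condition is
\begin{equation}\label{eq:AT}
K(h,t):=\gamma Q(h,t)-tS(h,t)\ge0 .
\end{equation}
When $\bar q=Q(h,t)>0$, it reads $P(P-1)\beta^2\bar q^{P-2}\,\E\sech^4X\le1$.
\end{definition}

For $t>0$, the density of $|X|$ is proportional to $e^{-x^2/2t}\cosh(hx/t)$, and the conditional mean of the sign of $X$ given $|X|$ is $\tanh(h|X|/t)$. Hence $|X|$ is stochastically increasing in $h$, and $M-Q$ has the sign of $h-t$. Gaussian integration by parts gives
\begin{equation}\label{eq:der}
\partial_tM=-\tfrac12\partial_hQ,\qquad \partial_tQ\le S,\qquad \nu(t)=M(t,t),\qquad \nu'(t)=S(t,t).
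\end{equation}

Let $F(h)=\lim_N N^{-1}\E\ln\sum_\sigma e^{\beta H_N+hNm}$, an even convex function of $h$. Set
\[
\kappa(s)=\Bigl(\frac{s}{P\beta^2}\Bigr)^{\gamma},\qquad
\varphi(h,t)=\E\ln\cosh(h+\sqrt t\,z)-\frac t2+\frac12\int_0^t\kappa ,
\]
so that $\partial_h\varphi=M$ and $\partial_t\varphi=(\kappa-Q)/2$. With $W$ a standard Brownian motion, define
\begin{equation}\label{eq:X}
dX_s=\one_{\{s>t\}}\tanh X_s\,ds+dW_s,\quad X_0=h,\qquad
\Gamma_{h,t}(s)=\E\bigl(\E[\tanh X_{\max(s,t)}\mid X_s]\bigr)^2 .
\end{equation}
Then $\Gamma_{h,t}(t)=Q(h,t)$. By It\^o's formula, $\Gamma_{h,t}$ is continuously differentiable, with
\begin{equation}\label{eq:Gprime}
\Gamma_{h,t}'(s)=\E\sech^4X_s\quad(s\ge t),\qquad
\Gamma_{h,t}'(s)=\E\bigl(\E[\sech^2X_t\mid X_s]\bigr)^2\le S(h,t)\quad(s\le t).
\end{equation}
We use the following two published results.

\smallskip\noindent\emph{Parisi formula} \cite{Tal,Pan,AC}. $F(h)$ is the minimum of the Parisi functional over probability measures on $[0,1]$. The minimizer, called the Parisi measure, is unique. The value of the functional at $\delta_q$ is $\A_0+\varphi(h,t)$, where $t=P\beta^2q^{P-1}$.

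\smallskip\noindent\emph{Optimality criterion} \cite[Proposition 1.1]{JT}, \cite[Theorem 2]{Chen17}. With the same $t$, the measure $\delta_q$ is the Parisi measure if and only if the oriented integrals satisfy
\begin{equation}\label{eq:crit}
\int_t^s(\Gamma_{h,t}-\kappa)\le0\qquad\text{for all }s\in[0,P\beta^2].
\end{equation}

Since $\partial_t\varphi>0$ for $t\ge P\beta^2$, the Parisi formula gives
\begin{equation}\label{eq:RSbound}
F(h)\le\A_0+\varphi(h,t)\qquad\text{for all }h,t\ge0 .
\end{equation}

\begin{definition}
The critical value $\beta_c$ is the largest $\beta$ such that $\int_0^s(\nu-\kappa)\le0$ for all $s\ge0$.
\end{definition}

It is positive and finite because $0<\nu(s)\le\min(s,1)$. We have $\Gamma_{0,0}=\nu$ (see the proof of Lemma~\ref{lem:comp}), and $\nu<\kappa$ beyond $P\beta^2$. So \eqref{eq:crit} shows that $F(0)=\A_0$ exactly when $\beta\le\beta_c$.

The next reduction is standard \cite{Chen14,CI}. We include the proof to fix the form that we need.

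\begin{proposition}\label{prop:var}
Let $\Sigma(m)=\inf_{h\ge0}[F(h)-hm]$. For every closed $I\subset[-1,1]$,
\begin{equation}\label{eq:slice}
\limsup_N\frac1N\E\ln\sum_{m(\sigma)\in I}e^{\beta(H_N+\lambda Nm^P)}\le\max_{m\in I}\,[\Sigma(|m|)+\beta\lambda m^P].
\end{equation}
For $\lambda>0$ and $\Lambda(h)=\int_0^h(u/P\beta\lambda)^\gamma du$,
\begin{equation}\label{eq:var}
\A(\beta,\lambda)=\max_{0\le m\le1}[\Sigma(m)+\beta\lambda m^P]=\max_{h\ge0}\,[F(h)-\Lambda(h)].
\end{equation}
If $\bar m$ attains the first maximum, then $\bar h=P\beta\lambda\bar m^{P-1}$ attains the second.
\end{proposition}

\begin{proof}
Cover $I$ by finitely many short intervals. On each, insert the factor $e^{\pm hNm}$ with $h$ nearly optimal in $\Sigma$, and then drop the constraint. Gaussian concentration gives \eqref{eq:slice}.

Conversely, let $x\ge0$ and $h=P\beta\lambda x^{P-1}$. By convexity, $\beta\lambda m^P\ge hm-\Lambda(h)$ for $m\ge0$, with equality at $m=x$. Restricting to $m(\sigma)\ge0$ does not change $F(h)$, by concentration and because $H_N(-\sigma)$ has the same law as $H_N(\sigma)$ as a process. So the lower limit of the pressure is at least $F(h)-\Lambda(h)$. For $x\le1$, this is at least $\Sigma(x)+\beta\lambda x^P$.
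\end{proof}

\begin{definition}
An \emph{equilibrium magnetization} is a maximizer $\bar m$ in \eqref{eq:var}. It is \emph{replica symmetric} if the Parisi measure at its field $\bar h$ is a point mass. Equivalently, $\A(\beta,\lambda)=\A_{RS}(\bar m,q)$ for some $q\in[0,1]$.
\end{definition}

By \eqref{eq:slice}, the law of $|m|$ concentrates on the equilibrium magnetizations.

\subsection{Resolution via comparison of diffusions}

As in Lopatto's treatment of $P=2$ \cite{Lop1}, we verify \eqref{eq:crit} directly and separate the cases $h\le t$ and $h\ge t$. For $P\ge3$, the function $\kappa$ is strictly concave and \eqref{eq:crit} can fail far from $s=t$, so different estimates are needed.

\subsubsection{Stable pairs}

\begin{definition}
A pair $(h,t)$ with $h\ge0$ and $t>0$ is \emph{stable} if
\[
\Gamma_{h,t}(s)\le Q(h,t)\,(s/t)^\gamma\qquad\text{for all }s\ge t .
\]
\end{definition}

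This notion does not involve $\beta$. Differentiating at $s=t$ shows that a stable pair satisfies \eqref{eq:AT}.

\begin{lemma}\label{lem:exact}
If $(h,t)$ is stable and $q:=Q(h,t)=\kappa(t)$, then $\delta_q$ is the Parisi measure at field $h$.
\end{lemma}

\begin{proof}
Stability says that $\Gamma_{h,t}\le\kappa$ on $[t,\infty)$. For $0<s\le t$, \eqref{eq:Gprime} and \eqref{eq:AT} give $\Gamma_{h,t}'(s)\le S(h,t)\le\kappa'(t)\le\kappa'(s)$. Hence $\Gamma_{h,t}\ge\kappa$ on $[0,t]$, and \eqref{eq:crit} holds.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $X$ solve \eqref{eq:X}, and let $s\ge t>0$ and $\rho=h/t$. Then $|X_s|$ stochastically dominates $|h+\sqrt s\,z|$. If $\rho\ge1$, it is dominated by $|\rho s+\sqrt s\,z|$, with equality in law for $\rho=1$. After time $t$, the evolution of $|X|$ preserves stochastic order.
\end{lemma}

\begin{proof}
For $a\ge0$, the diffusion with drift $a\tanh(ax)$ has the transition density
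\begin{equation}\label{eq:doob}
e^{-a^2u/2}\,\frac{\cosh(ay)}{\cosh(ax)}\,\frac{e^{-(y-x)^2/2u}}{\sqrt{2\pi u}}
\end{equation}
over a time $u$. If it starts from $0$, its modulus at time $s$ therefore has the law of $|as+\sqrt s\,z|$. The modulus is a reflected Brownian motion whose drift $a\tanh(ax)$ is Lipschitz in $x$ and increasing in $a$. All claims follow from the comparison theorem for reflected diffusions, applied from time $t$ with $a=0,1,\rho$.
\end{proof}

The next lemma is proved in Appendix~\ref{app:ray}. Its case $\rho=1$, $a=\gamma$ concerns the Nishimori line, where closely related statements appear in \cite{Chen19,Zhou1,Pei}.

\begin{lemma}\label{lem:ray}
Let $\rho\ge1$, $0<a\le1/2$ and $Q_\rho(s)=Q(\rho s,s)$. There is $\tau(\rho,a)\in(0,\infty)$ such that, for $s>0$, $aQ_\rho(s)-sQ_\rho'(s)$ has the sign of $s-\tau(\rho,a)$. In particular, if $tQ_\rho'(t)\le aQ_\rho(t)$, then $Q_\rho(s)\le Q_\rho(t)(s/t)^a$ for all $s\ge t$.
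\end{lemma}

We set $\tau=\tau(1,\gamma)$, the unique positive solution of $(P-1)\tau\nu'(\tau)=\nu(\tau)$. The ratio $\nu/\kappa$ strictly increases on $(0,\tau)$, strictly decreases afterwards, and tends to zero at both ends. We also set
\[
D(h,t)=\gamma Q-h\,\partial_hQ-t\,\partial_tQ .
\]
By \eqref{eq:der}, $D(t,t)=K(t,t)=\gamma\nu(t)-t\nu'(t)$, which has the sign of $t-\tau$.

\begin{lemma}\label{lem:stable}
A pair $(h,t)$ with $t>0$ is stable in each of the following cases:
\begin{enumerate}
\item[(i)] $h\ge t$ and $D(h,t)\ge0$;
\item[(ii)] $(h,t')$ is stable for some $t'\ge t$;
\item[(iii)] $h\ge\max(t,\tau)$;
\item[(iv)] $h\le t$ and $K(h,t)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_{h,t}$. The function $K$ is nondecreasing in $h$, because $\gamma\tanh^2x-t\sech^4x$ increases with $|x|$. It is also nonincreasing in $t$. Indeed, $\sqrt t\,S=(2\pi)^{-1/2}\int\sech^4x\,e^{-(x-h)^2/2t}dx$ increases with $t$, so that
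\[
\partial_t(tS)\ge S/2\ge\gamma S\ge\gamma\,\partial_tQ .
\]

(i) With $\rho=h/t$, we have $D(h,t)=\gamma Q_\rho(t)-tQ_\rho'(t)$. Lemmas~\ref{lem:comp} and~\ref{lem:ray} give $\Gamma(s)\le Q_\rho(s)\le Q(h,t)(s/t)^\gamma$.

(ii) For $t\le s\le t'$, Lemma~\ref{lem:comp} gives
\[
\gamma\Gamma(s)-s\Gamma'(s)=\E[\gamma\tanh^2X_s-s\sech^4X_s]\ge K(h,s)\ge K(h,t')\ge0 .
\]
So $\Gamma(s)/s^\gamma$ is nonincreasing on $[t,t']$. From time $t'$ on, $|X|$ dominates the modulus of the process associated with $(h,t')$. Hence $\Gamma(t')\ge Q(h,t')$, and $\Gamma'\le\Gamma_{h,t'}'$ on $[t',\infty)$. For $s\ge t'$ it follows that
\[
\Gamma(s)\le\Gamma(t')+Q(h,t')\bigl((s/t')^\gamma-1\bigr)\le\Gamma(t')(s/t')^\gamma\le Q(h,t)(s/t)^\gamma .
\]

(iii) The pair $(h,h)$ is stable by (i), and (ii) applies.

(iv) Let $Y\sim\mathcal N(0,s-t)$. By \eqref{eq:doob},
\[
\E[\sech^4X_s\mid X_t=x]=\chi(x)\sech^4x,\qquad
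\chi(x)=e^{-(s-t)/2}\,\E(\cosh Y+\tanh x\,\sinh Y)^{-3}.
\]
As a function of $\tanh x$, $\chi$ is even and convex, so it is nondecreasing in $|x|$. The ratio $\Gamma'(s)/S(h,t)$ is the mean of $\chi$ under the density proportional to $\sech^4x\,e^{-x^2/2t}\cosh(hx/t)$ on $x>0$. These densities have a monotone likelihood ratio in $h$, so the mean is nondecreasing in $h$. Comparing with $h=t$, where $\Gamma=\nu$ on $[t,\infty)$, we get
\[
\Gamma'(s)\le S(h,t)\,\nu'(s)/\nu'(t).
\]
Since $K(t,t)\ge K(h,t)\ge0$, the number $a=t\nu'(t)/\nu(t)$ lies in $(0,\gamma]$. Lemma~\ref{lem:ray} gives $\nu(s)\le\nu(t)(s/t)^a$. Integrating the last display,
\[
\Gamma(s)-Q\le tS\,\frac{(s/t)^a-1}a\le tS\,\frac{(s/t)^\gamma-1}\gamma\le Q\bigl((s/t)^\gamma-1\bigr),
\]
where $Q$ and $S$ are evaluated at $(h,t)$.
\end{proof}

\subsubsection{RS solution above the Nishimori line}

At a solution of \eqref{eq:SC}, the excess $\A_{RS}-\A_0$ over the paramagnet equals
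\[
G(h,t)=\E\ln\cosh(h+\sqrt t\,z)-\frac t2+\frac{tQ(h,t)/2-hM(h,t)}{1+\gamma}.
\]

\begin{proposition}\label{prop:dom}
If $0<t\le h$ and $G(h,t)\ge0$, then $(h,t)$ is stable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:stable}(iii), we may assume $h<\tau$. From \eqref{eq:der} we compute
\[
\partial_tG(h,t)=-\frac{D(h,t)}{2(1+\gamma)},\qquad
\frac d{ds}G(s,s)=\frac{D(s,s)}{2(1+\gamma)} .
\]
The second identity gives $G(h,h)<0\le G(h,t)$. By the first and the mean value theorem, $D(h,t')>0$ for some $t'\in(t,h)$. Parts (i) and (ii) of Lemma~\ref{lem:stable} finish the proof.
\end{proof}

\begin{theorem}\label{thm:RS}
Let $P\ge3$, $\lambda>0$ and $0<\beta\le\max(\beta_c,\lambda)$. Then
\begin{equation}\label{eq:main}
\A(\beta,\lambda)=\max\bigl\{\A_{RS}(\bar m,\bar q):\ (\bar m,\bar q)\text{ solves \eqref{eq:SC}},\ 0\le\bar q\le\bar m\bigr\},
\end{equation}
and every equilibrium magnetization is replica symmetric. If $\lambda\ge\beta>\beta_c$, zero is not an equilibrium magnetization.
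\end{theorem}

\begin{proof}
Assume first that $\lambda\ge\beta$, so that $\Lambda'\le\kappa$. Define
\[
U(h)=\min_{0\le t\le h}\varphi(h,t)-\Lambda(h),\qquad V(h)=\varphi(h,h)-\Lambda(h).
\]
The function $U$ is continuous, vanishes at $0$ and tends to $-\infty$. Moreover,
\begin{equation}\label{eq:UV}
F-\Lambda\le\A_0+U\le\A_0+V,\qquad V'=\frac{\nu+\kappa}2-\Lambda'\ge\frac{\nu-\kappa}2 .
\end{equation}
The set $\{\nu>\kappa\}$ is either empty or an interval $(s_-,s_+)$ containing $\tau$. In the second case, Lemmas~\ref{lem:stable}(iii) and~\ref{lem:exact} give $F(s_+)=\A_0+\varphi(s_+,s_+)$, and hence $U(s_+)=V(s_+)$.

Let $\bar h$ be any maximizer of $U$. We show that $F(\bar h)-\Lambda(\bar h)=\A_0+U(\bar h)$.

\emph{Case $\bar h=0$.} If $\beta>\beta_c$, then $U(s_+)=V(s_+)\ge\frac12\int_0^{s_+}(\nu-\kappa)>0$, which is impossible. So $\beta\le\beta_c$ and $F(0)=\A_0$. This corresponds to the solution $\bar m=\bar q=0$.

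\emph{Case $\bar h>0$.} If $\nu(\bar h)>\kappa(\bar h)$, then \eqref{eq:UV} gives $U(\bar h)\le V(\bar h)<V(s_+)=U(s_+)$, which is impossible. Therefore $\partial_t\varphi(\bar h,\bar h)\ge0$. Since also $\partial_t\varphi(\bar h,0)<0$, every minimizer $t$ of $\varphi(\bar h,\cdot)$ on $[0,\bar h]$ is positive and satisfies $Q(\bar h,t)=\kappa(t)$.

For $h>\bar h$, let $t_h$ attain the minimum in $U(h)$. Along a sequence $h\downarrow\bar h$, the points $t_h$ converge to such a minimizer $t$. From $U(h)\le U(\bar h)$ we get
\[
\varphi(h,t_h)-\varphi\bigl(\bar h,\min(t_h,\bar h)\bigr)\le\Lambda(h)-\Lambda(\bar h).
\]
The second arguments of $\varphi$ differ by at most $h-\bar h$, and $\partial_t\varphi(\bar h,t)=0$. Dividing by $h-\bar h$ and passing to the limit gives $M(\bar h,t)\le\bar m:=\Lambda'(\bar h)$. Since $\Lambda(\bar h)=\bar h\bar m/(1+\gamma)$,
\[
G(\bar h,t)=\varphi(\bar h,t)-\frac{\bar hM(\bar h,t)}{1+\gamma}\ge U(\bar h)\ge0 .
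\]
By Proposition~\ref{prop:dom} and Lemma~\ref{lem:exact}, the Parisi measure at $\bar h$ is $\delta_{\bar q}$ with $\bar q=\kappa(t)$. This proves the claimed equality, so $\bar h$ also maximizes $F-\Lambda$.

The convex function $F$ is now touched from above at $\bar h$ by both $\A_0+\varphi(\cdot,t)$ and $\A(\beta,\lambda)+\Lambda$. Their slopes must agree, so $M(\bar h,t)=\bar m$. Thus $(\bar m,\bar q)$ solves \eqref{eq:SC}, and $\bar q\le\bar m$ because $t\le\bar h$.

We have shown that $\A=\A_0+\max U\ge\A_0$, that $U$ and $F-\Lambda$ have the same maximizers, and that each of them gives a replica symmetric solution allowed in \eqref{eq:main}.

Assume next that $\lambda<\beta\le\beta_c$. At bias $\beta$ we have $V=\frac12\int_0^h(\nu-\kappa)\le0$. Lowering the bias strictly increases $\Lambda(h)$ for $h>0$. So $h=0$ is the only maximizer of $F-\Lambda$, and $\A=\A_0$.

It remains to check that no solution allowed in \eqref{eq:main} has a value above $\A$. A nonzero one has $0<t\le h$ and value $\A_0+G(h,t)$. If $G<0$, this is less than $\A_0\le\A$. If $G\ge0$, Proposition~\ref{prop:dom} and Lemma~\ref{lem:exact} show that it equals $F(h)-\Lambda(h)\le\A$.
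\end{proof}

\begin{remark}
For $\beta\le\beta_c$, zero ceases to be an equilibrium magnetization exactly when \eqref{eq:SC} has a solution with $\bar q\le\bar m$ and $G>0$. The whole paramagnet--ferromagnet boundary is therefore given by the RS equations.
\end{remark}

\subsubsection{RS solution below the critical temperature}

\begin{theorem}\label{thm:AT}
Let $P\ge3$, $\beta>\beta_c$, $h\ge0$, $q\in[0,1]$ and $t=P\beta^2q^{P-1}$. Then $\delta_q$ is the Parisi measure at field $h$ if and only if
\begin{equation}\label{eq:ATbranch}
q=Q(h,t),\qquad P(P-1)\beta^2q^{P-2}S(h,t)\le1,\qquad t\ge\tau .
\end{equation}
Consequently, let $\bar m$ be an equilibrium magnetization at any bias $\lambda>0$. If \eqref{eq:ATbranch} has a solution $\bar q$ at the field $\bar h$, then $(\bar m,\bar q)$ solves \eqref{eq:SC} and $\A=\A_{RS}(\bar m,\bar q)$. Otherwise $\A<\A_{RS}(\bar m,q)$ for every $q$.
\end{theorem}

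\begin{proof}
Under \eqref{eq:ATbranch}, the pair $(h,t)$ is stable, by Lemma~\ref{lem:stable}(iv) if $h\le t$ and by Lemma~\ref{lem:stable}(iii) if $h\ge t$. So Lemma~\ref{lem:exact} applies.

Conversely, assume \eqref{eq:crit}. We have $q\ne1$ because $\Gamma_{h,t}<1=\kappa(P\beta^2)$. We have $q\ne0$ because $\Gamma_{h,0}(0)>0$ when $h>0$, and because $\beta>\beta_c$ when $h=0$. So $s=t$ is an interior maximum of the integral in \eqref{eq:crit}. The first and second order conditions are the first two relations in \eqref{eq:ATbranch}.

Suppose that $t<\tau$. Then $K(t,t)<0\le K(h,t)$, so $h>t$ and $\nu(t)\le Q(h,t)=\kappa(t)$. Since $\nu/\kappa$ increases on $(0,\tau)$, we get $\nu\le\kappa$ on $[0,t]$. By Lemma~\ref{lem:comp}, $\Gamma_{h,t}\ge\nu$ on $[t,\infty)$. Hence
\[
\int_t^s(\Gamma_{h,t}-\kappa)\ge\int_0^s(\nu-\kappa)\qquad(s\ge t).
\]
As $\beta>\beta_c$, the right side is positive for some $s\in(t,P\beta^2]$. This contradicts \eqref{eq:crit}.

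For the last statement, $\A=F(\bar h)-\Lambda(\bar h)\le\A_{RS}(\bar m,q)$, with equality exactly when $\delta_q$ is the Parisi measure. In that case $\bar m=M(\bar h,t)$, by the comparison of slopes in the previous proof.
\end{proof}

\begin{remark}
The condition $t\ge\tau$ cannot be dropped. At $h=0$, the value $q=0$ satisfies the other two conditions at every temperature.
\end{remark}

\section{A deeper analysis of the ferromagnetic boundary}\label{sec:boundary}

We now show that no magnetized state competes with the spin glass on the vertical line $\lambda=\beta_c$ below the triple point. We use the idea of quiet planting \cite{ACO,KZ}: a planted model with subexponential likelihood ratio has the same pressure as the unplanted one. We construct a family of quiet deformations of the model at its threshold. They force any competing state to respond to local fields in the same way as the ferromagnet at the triple point, and a colder state cannot do so.

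\subsection{Generalities}

In this section $b=\beta_c$, and $\kappa_c$ denotes $\kappa$ at $\beta=b$.

\begin{definition}
For a function $E$ on a nonempty set of configurations, let
\[
[E]_\beta=\frac1{\beta N}\ln\sum_\sigma e^{\beta E(\sigma)},\qquad [E]_\infty=\frac1N\max_\sigma E(\sigma),
\]
and let $\mathsf a(\beta,\lambda)=\lim_N\E[H_N+\lambda Nm^P]_\beta$. At $\beta=\infty$, the Boltzmann measure is uniform on the maximizers.
\end{definition}

The quantity $[E]_\beta$ is $(\ln2)$-Lipschitz in $1/\beta$, so the limit also exists at $\beta=\infty$. If $\omega_E$ is the Boltzmann average of $E$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
[E+E']_\beta\ge[E]_\beta+N^{-1}\omega_E(E').
\end{equation}

\begin{lemma}\label{lem:triple}
The integral $\int_0^s(\nu-\kappa_c)$ is negative for all $s>0$ except one point $t_c>\tau$, where it vanishes. Moreover $r:=\nu(t_c)=\kappa_c(t_c)$ lies in $(1/3,1)$.
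\end{lemma}

\begin{proof}
The ratio $\int_0^s\nu/\int_0^s\kappa_c$ tends to zero at both ends, so it attains its supremum, which is $1$. Since $\nu/\kappa_c$ is unimodal, $\nu-\kappa_c$ has the sign pattern $-,+,-$, and $t_c$ must be its larger zero.

Next, $(1-\nu)^2\le\nu'\le1-\nu$ by \eqref{eq:der}. The upper bound gives $t_c\ge-\ln(1-r)\ge r(1+r/2)$. Since $t_c\nu'(t_c)\le r/2$, the lower bound gives $(1+r/2)(1-r)^2\le1/2$. The left side is at least $14/27$ for $r\le1/3$.
\end{proof}

\begin{definition}
For a tensor $y\in(\mathbb R^N)^{\otimes P}$, let
\[
g_i(\sigma)=\sigma_iN^{-\frac{P-1}2}\sum_{i_2,\dots,i_P}y_{i\,i_2\dots i_P}\sigma_{i_2}\cdots\sigma_{i_P},\qquad
H_y(\sigma)=\sum_ig_i(\sigma),\qquad g_i=g_i(\one),
\]
where $\one=(1,\dots,1)$. Let $\Pb_*$ be the standard Gaussian law of $y$.

Let $g\sim\mathcal N(b,1)$, and let $f$ be smooth and constant outside a compact set. For small $\varepsilon\ge0$, let $w_\varepsilon$ be the density of the law of $g+\varepsilon f(g)$ with respect to $\mathcal N(0,1)$. Define
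\[
\ell(\sigma)=\prod_iw_\varepsilon(g_i(\sigma)),\qquad d\Pb_\varepsilon=\ell(\one)\,d\Pb_* .
\]
\end{definition}

Write $R$ for the overlap of $\sigma$ and $\sigma'$. Under $\Pb_*$, the pairs $(g_i(\sigma),g_i(\sigma'))$ are independent over $i$, with standard Gaussian marginals and correlation $\sigma_i\sigma_i'R^{P-1}$. So under $\Pb_\varepsilon$ the $g_i$ are i.i.d.\ copies of $g+\varepsilon f(g)$, and
\begin{equation}\label{eq:dec}
H_y(\sigma)=H^\perp(\sigma)+m^{P-1}\sum_ig_i\sigma_i .
\end{equation}
Here $H^\perp$ is a centered Gaussian field, independent of the $g_i$, with covariance $N\bigl(R^P-m(\sigma)^{P-1}m(\sigma')^{P-1}R\bigr)$.

Under $\Pb_0$, $H_y$ is our Hamiltonian at bias $b$, which we denote by $H^0=H_N+bNm^P$. With the $g_i$ taken from $H^0$, the Hamiltonian under $\Pb_\varepsilon$ can be realized as
\begin{equation}\label{eq:couple}
H^\varepsilon=H^0+\varepsilon m^{P-1}\sum_if(g_i)\sigma_i .
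\end{equation}
Since $f$ is Lipschitz, Gaussian concentration applies to $[H^\varepsilon]_\beta$ on any fixed set of configurations.

Finally, for $0<x\le1$ let $s_x=Pb^2x^{P-1}$ and
\[
\xi_x=s_x+bx^{P-1}(g-b)+\sqrt{s_x-b^2x^{2P-2}}\;z,\qquad \psi(g)=\E[\tanh\xi_r\mid g],
\]
with $z$ independent of $g$. Then $\xi_x\sim\mathcal N(s_x,s_x)$ and $s_r=t_c$, so $\E\psi(g)=r$.

\subsection{Resolution via deformed planting}

\begin{lemma}\label{lem:quiet}
If $\E f(g)\psi(g)<0$, then for all small $\varepsilon>0$ and all $\beta\in(0,\infty]$,
\[
\lim_N\E[H^\varepsilon]_\beta=\mathsf a(\beta,0).
\]
\end{lemma}

\begin{proof}
Let $L=2^{-N}\sum_\sigma\ell(\sigma)$. On events invariant under the gauge maps $y_{i_1\dots i_P}\mapsto y_{i_1\dots i_P}\sigma_{i_1}\cdots\sigma_{i_P}$, the law $\Pb_\varepsilon$ agrees with $L\,d\Pb_*$. Both $L$ and $[H_y]_\beta$ are gauge invariant. Under $\Pb_*$, deviations of $[H_y]_\beta$ from $\mathsf a(\beta,0)$ are exponentially unlikely. By concentration, it therefore suffices to show that $\Pb_\varepsilon(L>e^{cN})\to0$ for every $c>0$.

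\emph{Step 1: small magnetizations.} For small $\varepsilon$, the squared norm of $w_\varepsilon$ in $L^2(\mathcal N(0,1))$ is at most a constant $c_1$. Let $a_0=1,a_1,\dots$ be its orthonormal Hermite coefficients. Then
\[
\E_\varepsilon\ell(\sigma)=\prod_i\sum_{k\ge0}a_k^2(\sigma_im^{P-1})^k
\le e^{N(a_1^2m^P+c_1m^{2P-2})}\le e^{2c_1N|m|^P}.
\]
The fraction of configurations with magnetization $m$ is at most $e^{-Nm^2/2}$. Fix $\delta\in(0,1/3)$ with $2c_1\delta^{P-2}\le1/2$. The part $L_{\rm near}$ of $L$ coming from $|m|\le\delta$ then has mean at most $N+1$.

\emph{Step 2: replacing $w_\varepsilon$ by $w_0$.} The relative entropy of the law of $g+\varepsilon f(g)$ with respect to that of $g$ is
\[
d_\varepsilon=\E\bigl[\varepsilon(g-b)f(g)+\tfrac12\varepsilon^2f(g)^2-\ln(1+\varepsilon f'(g))\bigr]=O(\varepsilon^2),
\]
by Gaussian integration by parts. Call $\sigma$ bad if
\[
\ln\ell(\sigma)>bH_y(\sigma)-Nb^2/2+N(d_\varepsilon+\varepsilon^2).
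\]
Since $w_0(x)=e^{bx-b^2/2}$, the law of large numbers gives $\Pb_\varepsilon(\one\text{ is bad})\to0$. The contribution $L_{\rm bad}$ of the bad configurations to $L$ is gauge invariant, so
\[
\E_\varepsilon[L_{\rm bad}/L]=\E_*L_{\rm bad}=\Pb_\varepsilon(\one\text{ is bad})\to0 .
\]
Hence, with probability tending to one,
\begin{equation}\label{eq:L}
L\le2L_{\rm near}+2e^{O(\varepsilon^2)N}\sum_{|x|>\delta}\mathcal Z(x),\qquad
\mathcal Z(x)=2^{-N}e^{-Nb^2/2}\sum_{m(\sigma)=x}e^{bH_y(\sigma)} .
\end{equation}

\emph{Step 3: magnetizations near $r$.} Let $x>1/3$. On the slice $m=x$, the field $bH^\perp$ has covariance $N\zeta(R)$, where $\zeta(R)=b^2(R^P-x^{2P-2}R)$. Two configurations in the slice have $R\ge2x-1\ge-x$. On $[-x,1]$, the function $\zeta$ lies above its tangent at $x$, also for odd $P$.

Use Guerra's interpolation \cite{Guerra} between $\sqrt{\zeta'(x)}\sum_iz_i\sigma_i$ and $bH^\perp$, with new i.i.d.\ standard Gaussians $z_i$, keeping the second term of \eqref{eq:dec} fixed. The derivative of the interpolating pressure is
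\[
\tfrac12[\zeta(1)-\zeta'(x)]-\tfrac12\langle\zeta(R)-\zeta'(x)R\rangle\le\tfrac12\bigl[b^2-s_x+(P-1)b^2x^P\bigr].
\]
In the one-body system, remove the constraint with the multiplier $(P-1)b^2x^{P-1}$. Since $(P-1)b^2x^P=\int_0^{s_x}\kappa_c$, we obtain
\begin{align*}
\frac1N\E_\varepsilon\ln\mathcal Z(x)
&\le\E\ln\cosh\bigl(\xi_x+\varepsilon bx^{P-1}f(g)\bigr)-\frac{s_x}2-\frac12\int_0^{s_x}\kappa_c\\
&=\frac12\int_0^{s_x}(\nu-\kappa_c)+\varepsilon bx^{P-1}\E[f(g)\tanh\xi_x]+O(\varepsilon^2).
\end{align*}
The first term is nonpositive. By the hypothesis and continuity, the whole expression is at most $-c_2\varepsilon$, with $c_2>0$, on a fixed open interval $I\ni r$ and for all small $\varepsilon$. For even $P$, the same holds on $-I$ by symmetry.

\emph{Step 4: the remaining magnetizations.} At $\varepsilon=0$, apply \eqref{eq:slice} and \eqref{eq:RSbound} with $h=t=s_{|x|}$. They bound the exponential rate of $\mathcal Z(x)$ by
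\[
\frac12\int_0^{s_{|x|}}(\nu-\kappa_c)-b^2(|x|^P-x^P).
\]
By Lemma~\ref{lem:triple}, this has a negative maximum on the compact set of $|x|\ge\delta$ not covered in Step 3. By \eqref{eq:couple}, the deformation changes the rate by $O(\varepsilon)$.

For small $\varepsilon>0$, concentration now shows that the second term in \eqref{eq:L} tends to zero in probability. Step 1 and Markov's inequality control the first.
\end{proof}

Taking $f=-1$ and letting $\varepsilon\to0$ recovers the known identity $\mathsf a(\beta,b)=\mathsf a(\beta,0)$ \cite{Chen19}. Nonconstant functions $f$ give strict inequalities.

\begin{proposition}\label{prop:strict}
Let $\beta\in(b,\infty]$, $\bar m\in(0,1]$ and $\widehat H=H^0-N|m-\bar m|$. Then
\[
\limsup_N\E[\widehat H]_\beta<\mathsf a(\beta,0).
\]
\end{proposition}

\begin{proof}
Suppose not. Since $\widehat H\le H^0$, we have $\E[\widehat H]_\beta\to\mathsf a(\beta,0)$ along a subsequence, to which we restrict. All averages below refer to $\widehat H$. By \eqref{eq:jensen},
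\begin{equation}\label{eq:mconc}
\langle|m-\bar m|\rangle\le\E[H^0]_\beta-\E[\widehat H]_\beta\to0 .
\end{equation}
By the symmetry between sites, $\langle\sigma_1\rangle\to\bar m$.

\emph{Step 1: the response of a spin to $g_1$ is proportional to $\psi$.} By \eqref{eq:couple}, \eqref{eq:jensen} and the symmetry between sites,
\[
\E[H^\varepsilon]_\beta\ge\E[\widehat H]_\beta+\varepsilon\langle m^{P-1}f(g_1)\sigma_1\rangle .
\]
Lemma~\ref{lem:quiet} and \eqref{eq:mconc} then show that $\E f(g)\psi(g)<0$ implies $\limsup_N\langle f(g_1)\sigma_1\rangle\le0$.

For $k\ge b$, choose a smooth $p_k\ge0$ supported in $[k,k+1]$ with $\E p_k(g)=1$. Put $\psi_k=\E p_k(g)\psi(g)$. Apply the implication to $f=p_k-\theta$ for $\theta>\psi_k/r$, and to $f=\theta-p_k$ for $\theta<\psi_k/r$. This gives
\begin{equation}\label{eq:prop}
\lim_N\langle p_k(g_1)\sigma_1\rangle=\frac{\bar m}r\,\psi_k .
\end{equation}
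Clearly $\psi_k\to1$ as $k\to\infty$. Restricting to $z\le0$ in the definition of $\psi$, and using $1-\tanh x\ge e^{-2x}$ for $x\ge0$, we also find $c_3>0$ such that
\begin{equation}\label{eq:slow}
1-\psi_k\ge c_3\,e^{-2br^{P-1}k}\qquad(k\ge b).
\end{equation}

\emph{Step 2: a colder spin saturates faster.} Choose $\beta_0\in(b,\beta)$ and $\delta\in(0,\bar m)$ with
\[
\alpha:=\beta_0(\bar m-\delta)^{P-1}>b\,\bar m^{P-1}.
\]
Let $m'=N^{-1}\sum_{i\ge2}\sigma_i$ and $\mathcal W=\{|m'-\bar m|\le\delta\}$. This set does not constrain $\sigma_1$, and $\langle\one_{\mathcal W}\rangle\to1$.

Write $H_N=H'+\sigma_1Y$, where $\sigma_1Y$ collects the terms in which the index $1$ occurs an odd number of times. The fields $H'$ and $Y$ are independent, depend only on $\sigma_2,\dots,\sigma_N$, and $\operatorname{Var}Y\le P$. Let
\[
u=(N-1)^{-\frac{P-1}2}\sum_{i_2,\dots,i_P\ge2}z_{1\,i_2\dots i_P}.
\]
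This is a standard Gaussian, and $\E(g_1-b-u)^2\to0$. Gaussian regression gives
\[
Y=\Bigl(\frac N{N-1}\Bigr)^{\frac{P-1}2}(m')^{P-1}u+Y^\perp ,
\]
where $u$, $Y^\perp$ and $H'$ are independent and $\operatorname{Var}Y^\perp\le P$.

Put $E'=H'+bN(m')^P-N|m'-\bar m|$, so that $|\widehat H-E'-\sigma_1Y|\le bP+1$. With all brackets taken over $(\sigma_2,\dots,\sigma_N)\in\mathcal W$, define
\[
\Xi=\frac N2\bigl([\widehat H(1,\cdot)]_\beta-[\widehat H(-1,\cdot)]_\beta\bigr),\qquad
\Delta=\frac N2\bigl([E'+Y^\perp]_\beta-[E'-Y^\perp]_\beta\bigr).
\]
On the event $u\ge0$,
\[
\Xi\ge(\bar m-\delta)^{P-1}u-(bP+1)+\Delta .
\]
The variable $\Delta$ is independent of $u$. Given $H'$, it is an odd and $\sqrt P$-Lipschitz function of standard Gaussians, so $\E e^{-2\beta_0\Delta}\le e^{2P\beta_0^2}$. Moreover,
\[
\omega(\sigma_1=-1,\ \mathcal W)\le e^{-2\beta_0\Xi}.
\]
Indeed, this is trivial for $\Xi\le0$. For $\Xi>0$, the left side is at most $e^{-2\beta\Xi}$, and it vanishes if $\beta=\infty$.

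Since $p_k$ is bounded and Lipschitz, we may replace $g_1$ by $b+u$ and discard the complement of $\mathcal W$. It follows that
\begin{equation}\label{eq:fast}
\limsup_N\langle p_k(g_1)(1-\sigma_1)\rangle\le c_4\,e^{-2\alpha k},
\end{equation}
with $c_4$ independent of $k$.

\emph{Step 3.} By \eqref{eq:prop} and \eqref{eq:fast},
\[
0\le1-(\bar m/r)\psi_k\le c_4e^{-2\alpha k}\qquad(k\ge b).
\]
Letting $k\to\infty$ gives $\bar m=r$. Then $\alpha>br^{P-1}$, and the same inequality contradicts \eqref{eq:slow}.
\end{proof}

Small magnetizations are handled by the following lemma, proved in Appendix~\ref{app:small}.

\begin{lemma}\label{lem:small}
There is $c_P>0$ such that $\Sigma(m)\le F(0)-c_P\beta m^2$ for all $\beta>0$ and $m\in[0,1]$.
\end{lemma}

\begin{theorem}\label{thm:re}
Let $P\ge3$ and $\beta_1>\beta_c$. There is $\eta>0$ such that, for all $\beta\in[\beta_1,\infty]$ and $0\le\lambda\le\beta_c+\eta$,
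\[
\mathsf a(\beta,\lambda)=\mathsf a(\beta,0)\qquad\text{and}\qquad\lim_N\langle|m|\rangle=0 .
\]
\end{theorem}

\begin{proof}
For a set $I$ of magnetizations, let $\mathsf a_I$ be the upper limit of $\E[H_N+\lambda Nm^P]_\beta$ restricted to $m\in I$. Choose $m_0\in(0,1)$ with $(b+1)m_0^{P-2}\le c_P/2$. For $\lambda\le b+1$ and $0\le\delta<m_0$, \eqref{eq:slice} and Lemma~\ref{lem:small} give
\begin{equation}\label{eq:near}
\mathsf a_{\{\delta\le|m|\le m_0\}}\le\mathsf a(\beta,0)-c_P\delta^2/2 .
\end{equation}
This extends to $\beta=\infty$ by continuity in $1/\beta$.

The gap in Proposition~\ref{prop:strict} is a positive Lipschitz function of $(1/\beta,\bar m)$ on the compact set $[0,1/\beta_1]\times[m_0,1]$. So it is at least $3\eta$, for some $\eta\in(0,1]$. If $\lambda\le b+\eta$, $m\ge0$ and $|m-\bar m|\le\eta$, then $H_N+\lambda Nm^P\le\widehat H+2\eta N$. A finite covering therefore gives
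\[
\mathsf a_{[m_0,1]}\le\mathsf a(\beta,0)-\eta .
\]
Negative magnetizations contribute no more than positive ones, because $\lambda m^P\le\lambda|m|^P$ and the law of $H_N$ is invariant under $\sigma\mapsto-\sigma$. Together with \eqref{eq:near} at $\delta=0$, this proves $\mathsf a(\beta,\lambda)\le\mathsf a(\beta,0)$. The reverse inequality follows from \eqref{eq:var}.

For every $\delta>0$, we have also shown $\mathsf a_{\{|m|\ge\delta\}}<\mathsf a(\beta,\lambda)$. Gaussian concentration then gives $\langle\one_{\{|m|\ge\delta\}}\rangle\to0$.
\end{proof}

\begin{remark}
Fix $\lambda\in(\beta_c,\beta_c+\eta]$. The system is magnetized at $\beta=\lambda$ by Theorem~\ref{thm:RS}, and unmagnetized at every $\beta\ge\beta_1$. In the latter range its pressure is the one at zero bias. By \cite{Zhou1,Zhou2}, the 1RSB expression of \cite{AA} with $\bar m=0$ is therefore exact in that range precisely at and above the Gardner temperature.
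\end{remark}

\begin{corollary}
Let $P\ge3$ and $y=\lambda N^{-(P-1)/2}x^{\otimes P}+(z_{i_1\dots i_P})$, with $x$ uniform on $\{-1,1\}^N$. There is $\eta>0$ such that, for $0<\lambda\le\beta_c+\eta$, the overlap of the maximum likelihood estimator with $x$ tends to zero in probability.
\end{corollary}

\begin{proof}
The estimator maximizes $H_y$ over the hypercube. The gauge map sending $x$ to $\one$ turns $H_y$ into $H_N+\lambda Nm^P$ and the overlap into $m$. Apply Theorem~\ref{thm:re} with $\beta=\infty$.
\end{proof}

Weak recovery is possible for every $\lambda>\beta_c$ \cite{LMLKZ,Chen19}, so maximum likelihood has a strictly suboptimal threshold. For the spherical prior the two thresholds coincide \cite{JLM}.

\section{Conclusions and outlooks}\label{sec:end}

For every $P\ge3$, the assumption behind the RS formula of \cite{AA} has been replaced by a characterization of its validity. The formula holds throughout $\beta\le\max(\beta_c,\lambda)$. In the rest of the phase diagram, it holds exactly under \eqref{eq:ATbranch}. Reentrance, previously proved near the triple point and at two further points, holds at all temperatures below the triple point.

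Several questions remain. When $\beta>\max(\beta_c,\lambda)$, the equilibrium magnetization in Theorem~\ref{thm:AT} is specified only through \eqref{eq:var}. We do not identify the Parisi measure in the mixed phase, where full RSB is predicted \cite{GNS,N26}; for $P=2$ the measure in a field is described in \cite{Lop2}. Finally, the constant $\eta$ is not explicit, and we do not prove that the boundary is monotone in the temperature.

\appendix

\section{Proof of Lemma \ref{lem:ray}}\label{app:ray}

Write $B=\tanh x$ and $C=\sech^2x$. For $X=\rho s+\sqrt s\,z$, differentiation gives $sQ_\rho'(s)=\E[(X+\rho s)B(X)C(X)]$. Folding the Gaussian density onto $x>0$, we see that $aQ_\rho-sQ_\rho'$ is a positive multiple of
\[
\int_0^\infty e^{-x^2/2s}\bigl[(aB^2-xBC)\cosh\rho x-\rho sBC\sinh\rho x\bigr]dx .
\]
Since $se^{-v^2/2s}=\int_v^\infty xe^{-x^2/2s}dx$, this equals $\int_0^\infty xe^{-x^2/2s}\Psi(x)\,dx$, where
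\[
\Psi(x)=\Bigl(\frac{aB^2}x-BC\Bigr)\cosh\rho x-\rho\int_0^xB(v)C(v)\sinh\rho v\,dv .
\]
We claim that $\Psi$ is negative on some interval $(0,x_0)$, is positive on $(x_0,\infty)$, and tends to $+\infty$. Granting this, the function
\[
s\mapsto\int_0^\infty x\,e^{(x_0^2-x^2)/2s}\,\Psi(x)\,dx
\]
is strictly increasing, because its integrand is for each $x\ne x_0$. By monotone convergence, it goes from $-\infty$ to $+\infty$. This proves the lemma.

To prove the claim, put
\[
y=\frac{aB}{xC}=\frac{a\sinh2x}{2x},\qquad d=\frac{\rho\tanh\rho x}{B}-1\ge0 .
\]
The function $y$ increases from $a$ to $\infty$. The function $d$ is nonincreasing, since $(\ln(1+d))'=2\rho/\sinh2\rho x-2/\sinh2x\le0$. Define $x_1<x_2$ by $y(x_1)=1$ and $y(x_2)=2$. We have $x_1>1$ because $\sinh2<4$.

The first term of $\Psi$ equals $BC(y-1)\cosh\rho x$, so $\Psi<0$ on $(0,x_1]$. Using $(aB^2/x)'=yC(2C-B/x)$ and $(BC)'=C^2-2B^2C$, we find
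\[
\frac{\Psi'}{C\cosh\rho x}=y\Bigl(1-\frac Bx\Bigr)+(y-1)C-d\,B^2(2-y).
\]
On $[x_2,\infty)$ this gives $\Psi'\ge(aB/x)(1-B/x)\cosh\rho x$. So $\Psi$ increases there and tends to $+\infty$.

On $(x_1,x_2)$, the derivative $\Psi'$ has the sign of
\begin{equation}\label{eq:sign}
\frac y{2-y}\cdot\frac{1-B/x}{B^2}+\frac{y-1}{2-y}\cdot\frac1{\sinh^2x}-d .
\end{equation}
Here $x>1$, $1<y<2$ and $y'/y=2\coth2x-1/x>1$. As $1-B/x$ is positive and increasing, the logarithmic derivative of the first term is at least
\[
\frac{2y'}{y(2-y)}-\frac4{\sinh2x}>2-\frac4{\sinh2}>0 .
\]
That of the second term is
\[
\frac{y'}{(y-1)(2-y)}-2\coth x>4-2\coth1>0 .
\]
So \eqref{eq:sign} is strictly increasing. On $(x_1,\infty)$, therefore, $\Psi'$ changes sign at most once, from negative to positive. Since $\Psi(x_1)<0$ and $\Psi\to+\infty$, the claim follows. \qed

\section{Proof of Lemma \ref{lem:small}}\label{app:small}

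Let $\mu$ be the Parisi measure at zero field, and let $\vartheta(s)=\mu([0,\kappa(s)])$. Let $\Phi$ solve the Parisi equation
\[
\partial_s\Phi+\tfrac12\bigl(\Phi_{xx}+\vartheta\,\Phi_x^2\bigr)=0,\qquad \Phi(P\beta^2,x)=\ln\cosh x .
\]
The field enters the Parisi functional only through $\Phi(0,h)$, so $F(h)\le F(0)+\Phi(0,h)-\Phi(0,0)$.

Let $dX_s=\vartheta\,\Phi_x(s,X_s)\,ds+dW_s$, with $X_0=x$. Put $B_s=\Phi_x(s,X_s)\in[-1,1]$ and $C_s=\Phi_{xx}(s,X_s)$. By \cite[Lemma 2]{AC}, $dB_s=C_s\,dW_s$, and $C_s+\int_0^s\vartheta C^2$ is a martingale. Hence $\int_0^{P\beta^2}\E C_s^2\,ds\le1$. Since $\vartheta$ is nondecreasing, for every $s$ we get
\[
\Phi_{xx}(0,x)=\E C_s+\int_0^s\vartheta(v)\,\E C_v^2\,dv\le(\E C_s^2)^{1/2}+\vartheta(s).
\]
Let $s_0=P\beta^22^{1-P}$, so that $\kappa(s_0)=1/2$. Some $s\le s_0$ satisfies $\E C_s^2\le1/s_0$. Therefore
\[
\Phi_{xx}(0,x)\le s_0^{-1/2}+\mu([0,1/2]).
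\]

The Parisi formula is differentiable in $\beta$, with $\partial_\beta F(0)=\beta\int(1-q^P)\,d\mu$ \cite[Section 3.7]{PanBook}. This derivative is at most $\lim_NN^{-1}\E\max H_N\le\sqrt{2\ln2}$. So $\mu([0,1/2])\le2\sqrt{2\ln2}/\beta$, and $\Phi_{xx}(0,x)\le c/\beta$ with $c$ depending only on $P$.

As $\Phi(0,\cdot)$ is even, $F(h)\le F(0)+ch^2/(2\beta)$. The choice $h=\beta m/c$ proves the lemma with $c_P=1/(2c)$. \qed

\end{document}
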